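\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Existence and uniqueness of $S$-curves]
{Existence and uniqueness of $S$-curves in harmonic external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $S$-curves in an external field that is harmonic outside a compact
set $E$ of zero capacity, with arbitrary behavior near $E$. For finite $E$,
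Rakhmanov proved an existence theorem in Hausdorff closed classes of compacts
with a bounded number of components. We prove it for every $E$ of zero capacity,
which is optimal, and with no bound on the number of components.

We then treat the classes of admissible cuts of analytic functions, which are
not closed. Here the $S$-curves are exactly the solutions of the max-min energy
problem, and their equilibrium measure is unique up to an explicit degeneracy.
Existence is governed by a charge whose critical value is $1/2$. For finite $E$
an $S$-curve exists if and only if the max-min energy is finite. This
equivalence fails for a countable $E$.
\end{abstract}

\maketitle
\tableofcontents

\section{Complex orthogonal polynomials and $S$-curves}

\subsection{Introductory example}
Let $\Phi(z)=\cosh z+itz$ with real $t$, and let polynomials $Q_n$ of degree at
most $n$ satisfy
\[
\int_{\mathbb R}Q_n(z)\,z^ke^{-2n\Phi(z)}\,dz=0,\qquad k=0,\dots,n-1 .
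\]
The contour can be deformed, so nothing ties the zeros of $Q_n$ to the real
line. In problems of this kind the method of Stahl and of Gonchar and Rakhmanov
\cite{GR} describes the zeros by the equilibrium measure of a special contour,
an $S$-curve in the field $\Re\Phi$. The method takes the existence of this
contour as a hypothesis. We determine when such a contour exists and to what
extent it is unique; the field above is covered by Corollary \ref{cor3.1}. We
do not study the zeros themselves.

\subsection{Equilibrium measure and the $S$-property}
Throughout, $E\subset\overline\C$ is a polar (zero capacity) compact containing
$\infty$, $\Omega=\overline\C\setminus E$, and $\varphi=\Re\Phi$ is harmonic in
$\Omega$. The set $E$ contains both the singularities of the field and the fixed
points of the curves. With $d$ the chordal distance, put
\[
U^\mu(z)=\int\log\frac1{d(z,t)}\,d\mu(t)\ge0,\qquad
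\psi(z)=\varphi(z)-\tfrac12\log(1+|z|^2),
\]
\begin{equation}\label{eq1.1}
\E(\mu)=\int U^\mu\,d\mu+2\int\psi\,d\mu .
\end{equation}
For a unit measure with compact support in $\Omega$ this is the usual
logarithmic energy in the field $\varphi$. For a compact
$K\subset\overline\C$, let $\E[K]$ be the infimum of $\E(\mu)$ over the unit
measures on $K$ for which both integrals converge absolutely. Thus
$\E[K]=+\infty$ exactly when $K$ is polar. For a class $\T$ of compacts let
$\E\{\T\}=\sup_{K\in\T}\E[K]$.

We call $K$ \emph{tame} if $\E[K]>-\infty$. This holds, for example, if $\psi$
is bounded below on $K\cap\Omega$. A nonpolar tame compact has a unique
minimizing measure $\lambda_K$, and for some constant $w_K$ the total potential
$W_K=U^{\lambda_K}+\psi-w_K$ satisfies
\begin{equation}\label{eq1.2}
W_K\ge0\ \text{ q.e. on }K,\qquad W_K=0\ \ \lambda_K\text{-a.e.}
\end{equation}
(Lemma \ref{lem4.1}; q.e. means outside a polar set). The function $W_K$ is
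superharmonic in $\Omega$, with $-\Delta W_K=2\pi\lambda_K$. We write
$W^-=\max(-W,0)$ and
\[
R_K(z)=(2\partial W_K)^2=\Big(\int\frac{d\lambda_K(t)}{t-z}+\Phi'(z)\Big)^2 .
\]

\begin{definition}\label{def1.1}
Let $S$ be a nonpolar tame compact. A point of $\Omega\cap\supp\lambda_S$ is
\emph{regular} if near it $W_S=-|H|$, where $H$ is harmonic and
$\nabla H\ne0$. We say that $S$ has the \emph{$S$-property} if q.e. point of
$\supp\lambda_S$ is regular.
\end{definition}

By the reflection principle this is the usual definition
\cite[Definition 1.2]{Ra}: outside a polar set the support is locally an
analytic arc on which the two normal derivatives of $W_S$ are equal.

\subsection{The existence problem}
Rakhmanov \cite[Theorem 3.1]{Ra} proved that a class $\T$ contains a compact
with the $S$-property under the following assumptions. The set $E$ and the
number $\E\{\T\}$ are finite. The class is closed in the Hausdorff metric and
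stable under local variations. Its members have a bounded number of components.
Finally, some disc can be removed from the terms of any convergent sequence
without leaving $\T$. He also states, without proof, that $E$ may be polar.

The classes met in applications are usually not closed, and they have been
treated one at a time. The case $\varphi=0$ with polar $E$ is due to Stahl
\cite{St}; Komlov \cite{Ko} has recently pointed out an error in the existence
part of Stahl's argument and given a new proof. Fields of negative charges were
treated by Baratchart, Stahl and Yattselev \cite{BSY} and by Buslaev \cite{Bu}.
Kuijlaars and Silva \cite{KS} treated polynomial $\Phi$, and Alves and Silva
\cite{AS} semiclassical fields, in which $\Phi'$ is rational. For compact
Riemann surfaces, which we do not consider, see \cite{BGK,Be}. Uniqueness is
known in the settings of \cite{St,BSY,Be}. For polynomial fields it is deduced
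in \cite{KS} from the asymptotics of orthogonal polynomials, and the authors note
that they have no direct proof.

We know of no earlier general theorem for such classes that admits essential
singularities of the field, and of no necessary and sufficient condition for
existence.

\section{Existence and uniqueness theorems}

\subsection{Local variations and closed classes}
For complex-valued $h\in C_c^\infty(\Omega)$ and a compact $\Gamma$ put
$\Gamma^t=\{z+th(z):z\in\Gamma\}$. The Hausdorff metric $\delta_H$ is taken with
respect to $d$.

\begin{theorem}\label{thm2.1}
Let $\T$ be a class of nonempty compacts in $\overline\C$ such that
\begin{enumerate}
\item[(i)] $\T$ is closed in the metric $\delta_H$;
\item[(ii)] if $\Gamma\in\T$ and $h\in C_c^\infty(\Omega)$, then
$\Gamma^t\in\T$ for all small $t>0$;
\item[(iii)] $\T$ contains a tame compact and contains no polar compact.
\end{enumerate}
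Then $\E\{\T\}$ is finite and is attained. Every extremal $S\in\T$ has the
$S$-property and the following structure.
\begin{enumerate}
\item[(P)] $R_S$ is holomorphic in $\Omega$, and $W_S$ is constant on each
trajectory of $-R_S\,dz^2$. The set $\Omega\cap\supp\lambda_S$ is a union,
locally finite in $\Omega$, of closed arcs of trajectories, and
$d\lambda_S=\frac1\pi|\sqrt{R_S}\,dz|$ on them. If $\Phi'$ has a pole of order
$k\ge0$ at an isolated point $a\neq\infty$ of $E$, then $R_S$ has a pole of
order at most $\max(1,2k)$ at $a$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem 3.1]{Ra} imply (i)--(iii). The bound on the
number of components is described there as indispensable. It is needed for
semicontinuity of the energy, but, as the theorem shows, not for existence.

The theorem is false for every compact $E$ of positive capacity. Indeed, take a
measure of finite energy on a bounded part of $E$, and delete thin open strips
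of small total measure around a dense sequence of horizontal lines and one of
vertical lines. This leaves a totally disconnected nonpolar compact
$E'\subset E$. The class $\{E'\}$ satisfies (i)--(iii) for $\varphi=0$, but
$E'$ contains no arc.

\subsection{Admissible cuts}
Let $K_0$ be a tame compact, and let $f$ be holomorphic in the open, possibly
disconnected, set $\Omega\setminus K_0$. Assume that every germ of $f$ can be
continued analytically along every path in $\Omega$. Adding a disc if necessary,
we take $K_0$ nonpolar.

\begin{definition}\label{def2.2}
The class $\T_f$ of \emph{cuts} consists of the tame compacts $K$ for which
there is a holomorphic function $f_K$ in $\Omega\setminus K$ that coincides with
$f$ outside some tame compact. A cut $S$ is an \emph{$S$-cut} if it has the
$S$-property and $f_S$ does not extend holomorphically to a neighborhood of any
regular point.
\end{definition}

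The last condition is Stahl's requirement that the jump of $f$ across each arc
be nontrivial. The prescription of $f$ outside a tame compact plays the role of
the element at infinity in the case $\varphi=0$. Contours of integration
correspond to locally constant $f$.

Let $g$ be holomorphic in all of $\Omega$, and let $K\in\T_f$ be nonpolar. Let
$G$ be the union of the components of $\Omega\setminus K$ on which
$f_K\not\equiv g$. The function $W_K^-\mathbf 1_G$ is subharmonic in $\Omega$
after correction on a polar set. We define the \emph{charge}
\begin{equation}\label{eq2.1}
q(g)=\frac1{2\pi}\,\Delta\big(W_K^-\mathbf 1_G\big)(\Omega)\in[0,+\infty].
\end{equation}
It does not depend on $K$ (Lemma \ref{lem4.3}). It measures the negative charge
of the field at those singularities where $f$ differs from $g$. Section
\ref{sec3} shows how it is computed.

\subsection{Main theorems}

\begin{theorem}\label{thm2.3}
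\begin{enumerate}
\item[(i)] If $q(g)>1/2$ for every $g$ holomorphic in $\Omega$, then $\T_f$
contains an $S$-cut. This is always the case if no germ of $f$ extends to a
single-valued function in $\Omega$.
\item[(ii)] If $q(g)<1/2$ for some $g$, then $\E\{\T_f\}=+\infty$ and there is
no $S$-cut.
\item[(iii)] If $q(g)=1/2$ for some $g$ and $E$ is finite, then $\T_f$ contains
an $S$-cut.
\end{enumerate}
In particular, for finite $E$ an $S$-cut exists if and only if
$\E\{\T_f\}<+\infty$.
\end{theorem}

When $E$ is infinite, the theorem leaves open the case of charge exactly $1/2$.
The example in Section \ref{sec3.3} shows that neither the least charge nor the
finiteness of $\E\{\T_f\}$ decides that case.

\begin{theorem}\label{thm2.4}
\begin{enumerate}
\item[(i)] A nonpolar $S\in\T_f$ is an $S$-cut if and only if
$\E[S]=\E\{\T_f\}$. In this case \textup{(P)} holds, and for all nonpolar
$K\in\T_f$
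\begin{equation}\label{eq2.2}
\E[S]-\E[K]\ge\frac1{2\pi}\int_\Omega
\min_\pm|\nabla W_K\pm\nabla W_S|^2\,dA .
\end{equation}
In particular, all $S$-cuts have the same quadratic differential.
\item[(ii)] Suppose that two $S$-cuts have different equilibrium measures. Then
there is a harmonic function $H$ in $\Omega$ such that every $S$-cut satisfies
$|W_S|=|H-c|$ with a constant $c$, and $c$ determines $\lambda_S$. Moreover,
$\Omega\setminus\supp\lambda_S$ is disconnected, and $E\ne\{\infty\}$.
\end{enumerate}
\end{theorem}

The circles $|z|=r$ in the field $\frac12\log|z|$ are an example of
nonuniqueness \cite[Section 3.3]{Ra}. By (ii), every example consists in the
same way of level curves of one harmonic function.

An $S$-cut $S$ can always be replaced by a system of curves. The compact
$E\cup\{W_S=0\}$ is an $S$-cut with the same equilibrium measure (use the
function $0$ on $\{W_S>0\}$), and in $\Omega$ it is a locally finite union of
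analytic arcs by Lemma \ref{lem4.4}.

\subsection{Outline of the proof}
We follow the max-min method of \cite{Ra}, but we pass to the limit in
potentials rather than in compacts. For this we use the classical formulation
of the equilibrium problem as an obstacle problem. Along a maximizing sequence,
either the potentials tend to $-\infty$, or the measures tend to a critical
measure in the sense of \cite{MR} (Lemma \ref{lem4.5}). Where the limit
potential is negative, the compacts break into small pieces. In a closed class
these pieces can be contracted to points, which gives Theorem \ref{thm2.1}.

For cuts we lift $W_K^-$ to the Riemann surface of $f$. One inequality between
two such lifts (Lemma \ref{lem4.6}) gives both Theorem \ref{thm2.4} and the
value $1/2$. It is an integrated form of the length--area argument of Jenkins,
for which see the interception property in \cite{Be}. Dirichlet integrals were
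used to prove uniqueness already in \cite{St,BSY}.

\section{Particular external fields}\label{sec3}

\subsection{Entire functions}

\begin{corollary}\label{cor3.1}
Let $\Phi$ be entire and $E=\{\infty\}$. Let $\Gamma$ be a Jordan curve through
$\infty$ such that $\psi$ is bounded below on $\Gamma\cap\C$ and unbounded below
on each side of $\Gamma$. Let $f=0$ on one side and $f=1$ on the other. Then
$\T_f$ contains an $S$-cut, and its equilibrium measure is unique.
\end{corollary}

\begin{proof}
By Lemma \ref{lem4.3}(c), neither side lies in a tame compact. If some $q(g)$
were finite, then by Lemma \ref{lem4.7} $f$ would coincide outside a tame
compact with one function holomorphic in a punctured neighborhood of $\infty$.
That function would be identically $0$ and identically $1$. So all charges are
infinite, and Theorems \ref{thm2.3}(i) and \ref{thm2.4}(ii) apply.
\end{proof}

\subsection{Multi-point Pad\'e approximants}
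Let $\varphi=\sum_{k=1}^p m_k\log|z-a_k|$ with $m_k>0$ and $\sum m_k=1$. Let
$f=f_k$ in a disc of small radius $r$ about the node $a_k$, where the elements
$f_k$ continue along all paths outside a finite set $E$ containing the nodes.
Take for $K_0$ the complement of these discs. Comparing with the functions
$m_k\log^+(r/|z-a_k|)$ by Lemma \ref{lem4.2}, we find
\[
q(g)=\sum_{k:\ f_k\not\equiv g}m_k .
\]
Thus \emph{an $S$-cut fails to exist exactly when nodes of total weight greater
than $1/2$ carry elements of one function single-valued in $\Omega$}. This
identifies the exceptional situations mentioned in \cite[Section 5.2]{Ra}. The
case in which every $f_k$ has a branch point is due to Buslaev \cite{Bu}.

\subsection{A countable singular set}\label{sec3.3}
For $k\ge1$ let
\[
a_k=2^{-k},\quad \alpha_k=\tfrac32\,4^{-k},\quad r_k=\exp(-8^k),\quad
b_k=a_k+r_k,\quad D_k=\{|z-a_k|<r_k\}.
\]
Then $\sum\alpha_k=1/2$. Put
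\[
\varphi=\sum_k\alpha_k\log|z-a_k|,\qquad
E=\{0,\infty\}\cup\{a_k,b_k\}_{k\ge1},\qquad
K_0=\{0\}\cup\bigcup_k\partial D_k .
\]
Let $f=\sqrt{z-b_k}$ and $f_1=1$ in $D_k$, and let $f=f_1=0$ outside the discs.
Spread the mass $\alpha_k$ uniformly over $\partial D_k$. The resulting measure
$\mu$ has finite energy, because $\sum\alpha_k\sqrt{\log(1/r_k)}<\infty$. Since
$U^\mu+\psi$ is bounded on bounded sets outside the discs, every compact in
$\C\setminus\bigcup D_k$ is tame (Lemma \ref{lem4.1}).

For large $c$ the Jordan curve $\{\varphi=c\}$ is therefore a cut for $f_1$. It
is an $S$-cut with total potential $-|\varphi-c|$, by the verification at the
end of Section \ref{sec4.7}. Hence $q(0)=1/2$ for $f_1$, and so for $f$, as one
sees by using $K_0$ in \eqref{eq2.1}. Replacing $f_K$ by the indicator of the
components on which $f_K\not\equiv0$ shows that $\T_f\subset\T_{f_1}$. So
$\E\{\T_f\}\le\E\{\T_{f_1}\}<\infty$ by Theorem \ref{thm2.4}, and the least
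charge is $1/2$ for both functions.

\emph{Nevertheless, $f$ has no $S$-cut.} Suppose that $S$ is one. Near a regular
point, the measure in \eqref{eq2.1} with $K=S$, $g=0$ equals $\lambda_S/2$ if
$f_S\equiv0$ on one side, and equals $\lambda_S$ otherwise. Since $q(0)=1/2$,
the first case always occurs, so $S$ is also an $S$-cut for $f_1$. By Theorem
\ref{thm2.4}(i) and Lemma \ref{lem4.4}, $|W_S|=|\varphi-c'|$ for a constant
$c'$.

For large $k$ we have $\varphi\le\alpha_k\log(2r_k)<c'$ in the domain
$O=\{|z-a_k|<2r_k\}\setminus\{a_k,b_k\}$. Since $W_S-\psi$ has finite Dirichlet
integral, $W_S=\varphi-c'<0$ in $O$. So $S\cap O$ is polar and $O\setminus S$
is connected. By Lemma \ref{lem4.3}(c), $D_k$ lies in no tame compact, so
$f_S=f$ on an open part of it. Thus $f_S^2=z-b_k$ in $O\setminus S$. This is
impossible, since $O\setminus S$ contains circles about $b_k$.

\section{Proofs of the theorems}

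\subsection{Extremal energy and the Dirichlet integral}
Let $\HH$ be the Sobolev space $W^{1,2}$ of the sphere, and let $\sigma$ be the
normalized spherical area. Then $-\Delta\psi=2\pi\sigma$ in $\Omega$. Put
\[
\D(u,v)=\frac1{2\pi}\int\nabla u\cdot\nabla v\,dA,\qquad \D(u)=\D(u,u),\qquad
J(u)=\D(u)+2\int u\,d\sigma .
\]

We use the following standard facts \cite{AH,Ran,ST}. Sobolev functions are
taken quasi-continuous. An inequality between them that holds a.e. on an open
set holds q.e. on it, and a norm convergent sequence has a q.e. convergent
subsequence. They are absolutely continuous on almost every circle with a given
center, and a polar set misses almost every such circle. A locally bounded
family of subharmonic functions is bounded in $W^{1,2}_{\rm loc}$ and relatively
compact in $L^1_{\rm loc}$. If $p\in W^{1,2}_{\rm loc}$ is subharmonic, its
Riesz measure $\mu_p=\Delta p/2\pi$ vanishes on polar sets, and
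$\int v\,d\mu_p=-\D(v,p)$ for compactly supported $v\in W^{1,2}$. Since $E$ is
polar, there is a function $b_E\in\HH$, nonnegative and smooth in $\Omega$, that
tends to $+\infty$ at $E$.

If $\mu$ is a unit measure of finite energy, then $U^\mu\in\HH$,
$\HH\subset L^1(\mu)$, and
\begin{equation}\label{eq4.1}
\D(U^\mu,v)=\int v\,d\mu-\int v\,d\sigma\quad(v\in\HH),\qquad
\int U^\mu\,d\sigma=\tfrac12 .
\end{equation}
If also $\psi\in L^1(\mu)$, expanding the square gives, for every $u\in\HH$,
\begin{equation}\label{eq4.2}
\E(\mu)=\tfrac12-J(u)+\D(U^\mu-u)+2\int(u+\psi)\,d\mu .
\end{equation}
Let $\A(K)=\{u\in\HH:\ u+\psi\ge0\text{ q.e. on }K\}$.

\begin{lemma}\label{lem4.1}
A compact $K$ is tame if and only if $\A(K)\ne\emptyset$, and
$\E[K]\ge\frac12-J(u)$ for $u\in\A(K)$. If $K$ is tame and nonpolar, then
$\lambda_K$ exists, is unique and satisfies \eqref{eq1.2}. For
$u_K=U^{\lambda_K}-w_K$ and $v\in\HH$,
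\begin{gather}
\E[K]=\tfrac12-J(u_K),\qquad J(u_K)=\D(u_K)+1-2w_K,\label{eq4.3}\\
J(u_K+v)-J(u_K)=\D(v)+2\int v\,d\lambda_K .\label{eq4.4}
\end{gather}
\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq4.2}, and polar $K$ are trivial. Let $K$
be tame and nonpolar, and exhaust $K\cap\Omega$ by increasing nonpolar compacts
$K_j$. The field is continuous on $K_j$. So \cite[Theorem I.1.3]{ST} gives an
equilibrium measure $\lambda_j$ and a function
$u_j=U^{\lambda_j}-w_j\in\A(K_j)$ with $u_j+\psi=0$ $\lambda_j$-a.e. By
\eqref{eq4.2}, $\E[K_j]=\frac12-J(u_j)$, and for $k>j$
\[
\E[K_j]-\E[K_k]=\D(u_k-u_j)+2\int(u_k-u_j)\,d\lambda_j .
\]
Both terms on the right are nonnegative, and $\E[K_j]$ decreases to a finite
limit. With \eqref{eq4.1} this shows that $u_j$ is a Cauchy sequence in $\HH$.
Its limit $u$ belongs to $\A(K)$ and has the form $U^\lambda-w$, where
$\lambda$ is a unit measure of finite energy on $K$. Now
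\[
\E[K]\ge\tfrac12-J(u)=\lim\E[K_j]\ge\E[K],
\]
so $u$ minimizes $J$ on $\A(K)$. The remaining identities in \eqref{eq4.3} and
\eqref{eq4.4} follow for $u,\lambda$ from \eqref{eq4.1}.

If $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$ and $0<t<1$, then
$u-t\chi(u+\psi)\in\A(K)$. Letting $t\to0$ in \eqref{eq4.4} gives
$\int\chi(u+\psi)\,d\lambda\le0$, which proves \eqref{eq1.2}. By
\eqref{eq4.2}, $\lambda$ is the only minimizer of $\E$.
\end{proof}

Taking maxima of functions, we see that finite unions of tame compacts are
tame. The proof also shows that measures with compact support in $\Omega$
suffice to compute $\E[K]$. So $\E[K]$ is the equilibrium energy of \cite{Ra}.

\subsection{Subharmonic functions in $\Omega$}
Write $\|p\|=\mu_p(\Omega)$.

\begin{lemma}\label{lem4.2}
Let $p,p'\in W^{1,2}_{\rm loc}(\Omega)$ be subharmonic, and let $p\le p'+b$
a.e., where $b\in\HH$. Then $\|p\|\le\|p'\|$. In particular, a nonnegative
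subharmonic function in $\Omega$ with a majorant in $\HH$ is constant.
\end{lemma}

\begin{proof}
Exhaust $\Omega$ by smoothly bounded domains $\Omega_k$, and fix a smooth unit
measure $\tau$ with compact support in $\Omega_1$. Let $\omega_k$ be its
balayage onto $\partial\Omega_k$. Let
$G_k=U^\tau-U^{\omega_k}+\mathrm{const}$ be its Green potential in $\Omega_k$,
extended by zero. Since $E$ is polar,
$\gamma_k=\int G_k\,d\tau=\D(G_k)\to\infty$. The formula for $G_k$ shows that
$G_k/\gamma_k$ is uniformly bounded and tends to $1$ in $\Omega$. By the
Poisson--Jensen formula and \eqref{eq4.1},
\[
\int G_k\,d(\mu_p-\mu_{p'})=\int(p-p')\,d(\omega_k-\tau)
\le\int b\,d\omega_k+O(1)=-\D(G_k,b)+O(1).
\]
The right side is $O(\sqrt{\gamma_k})$. Divide by $\gamma_k$ and let
$k\to\infty$.

For the last assertion take $p'=0$. Then $p$ is harmonic and nonnegative
outside a polar set, hence constant.
\end{proof}

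\begin{lemma}\label{lem4.3}
Let $K$ be a nonpolar tame compact.
\begin{enumerate}
\item[(a)] If $O\subset\Omega$ is open and $G$ is a union of components of
$O\setminus K$, then $W_K^-\mathbf 1_G$ equals q.e. a locally bounded
subharmonic function in $O$.
\item[(b)] If a union $G$ of components of $\Omega\setminus K$ lies in a tame
compact, then $W_K\ge0$ on $G$.
\item[(c)] If an open set $G\subset\Omega$ lies in a tame compact and $\psi$ is
bounded below on $\Omega\cap\partial G$, then $\psi$ is bounded below on $G$.
\item[(d)] $\|W_K^-\|\ge1$, and the charge \eqref{eq2.1} does not depend on the
cut.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a disc compactly contained in $O$, take a subharmonic $s\le0$,
$s\not\equiv-\infty$, that equals $-\infty$ on the polar set $K\cap\{W_K<0\}$.
The subharmonic function $(\varepsilon s-W_K)^+$ vanishes on $K$, so its product
with $\mathbf 1_G$ is subharmonic. As $\varepsilon\downarrow0$ these products
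increase q.e. to $W_K^-\mathbf 1_G\le(w_K-\psi)^+$.

(b) Let $G\subset F$ and $b\in\A(F)$. Then $W_K^-\mathbf 1_G\le|b-u_K|$, so this
function is constant. The constant is $0$, because $W_K$ is not constant.

(c) Apply Lemma \ref{lem4.2} in the same way to $(-\psi-C)^+\mathbf 1_G$, which
is subharmonic for large $C$.

(d) We have $-W_K\le W_K^-$ and $\|-W_K\|=1$. Next let $K,L$ be nonpolar cuts,
and let $f_K=f_L$ outside a tame compact $F\supset K\cup L$. The two functions
in \eqref{eq2.1} differ by at most $|u_K-u_L|$ outside $F$, and by at most
$|u_F-u_K|+|u_F-u_L|$ on $F$. Both claims follow from Lemma \ref{lem4.2}.
\end{proof}

\subsection{Critical measures and maximizing sequences}
For rational $\Phi'$ the structure described in the next lemma is known from
\cite{MR,KS}.

\begin{lemma}\label{lem4.4}
Let $W=U^\lambda+\psi-w$, where $\lambda$ is a unit measure of finite energy.
Suppose that $(2\partial W)^2$ equals a.e. a function $R$ holomorphic in
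$\Omega$. Then $W$ is locally Lipschitz in $\Omega$.

If moreover $W=W_S$, then $S$ has the $S$-property, \textup{(P)} holds, and
$\{W=0\}$ is a locally finite union of analytic arcs. Near each point where
$R\ne0$ we have $|W|=|\xi-a|$, with $\xi=\Re\int\sqrt R\,dz$ and $a$ constant.
\end{lemma}

\begin{proof}
The first claim holds because $|\nabla W|^2=|R|$. Also $R\not\equiv0$. Let
$W=W_S$; by continuity $W=0$ on $\Omega\cap\supp\lambda$.

Near a point where $R\neq0$, take a square in the coordinate
$\zeta=\xi+i\eta=\int\sqrt R\,dz$. There $W_\eta=0$ and $W_\xi=\pm1$ a.e. Being
superharmonic, $W$ is a concave function of $\xi$. So it is either linear or has
one corner, and a corner lies on $\supp\lambda$, where $W=0$. Thus
$W=\pm(\xi-a)$ or $W=-|\xi-a|$. In the second case $\lambda$ is the measure
$d\eta/\pi$ on the line $\xi=a$.

Let $z_0$ be a zero of $R$ of order $m$ with $W(z_0)=0$. The $m+2$ trajectories
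from $z_0$ cut a neighborhood into sectors, and $\zeta=\int_{z_0}\sqrt R\,dz$
maps each sector onto a half-disc in $\{\xi>0\}$. A corner at $\xi=a>0$ would
give $W=a\ne0$ there, so $W=\pm\xi$ in each sector. Hence near $z_0$ the set
$\{W=0\}$ consists of these $m+2$ arcs, and $\supp\lambda$ of some of them.

Finally, at a pole $a$ of $\Phi'$ of order $k$ we have
$|R|\le2|\nabla u_S|^2+C|z-a|^{-2k}$. So $R$ (if $k=0$) or $(z-a)^{2k-1}R$
(if $k\ge1$) is integrable near $a$, and has at most a simple pole.
\end{proof}

Call a class \emph{invariant} if it is preserved by the flow $\theta_t$ of every
vector field $h\in C_c^\infty(\Omega)$. For a sequence $K_n$ we write $u_n$,
$w_n$, $\lambda_n$, $W_n$, $R_n$ for the objects attached to $K_n$.

\begin{lemma}\label{lem4.5}
Let $\T$ be invariant, and let $K_n\in\T$ be nonpolar and tame with
$\E[K_n]\to\E\{\T\}$. Along a subsequence one of the following holds.
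\begin{enumerate}
\item[(I)] $u_n\to u=U^\lambda-w$ weakly in $\HH$, where $\lambda$ is a unit
measure of finite energy, $\E\{\T\}\le\frac12-J(u)<\infty$, and
$(2\partial(u+\psi))^2$ is holomorphic in $\Omega$.
\item[(II)] $w_n\to+\infty$ and $\D(u_n)\le2w_n+O(1)$. Hence $u_n/w_n\to-1$ in
$\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq4.3}, $\D(u_n)\le2w_n+O(1)$. If $w_n\to+\infty$ we have (II).
Otherwise a subsequence of $u_n$ is bounded in $\HH$. We may then assume that
$\lambda_n\overset*\to\lambda$ and $u_n\to u=U^\lambda-w$ weakly. By lower
semicontinuity, $\lambda$ has finite energy and $\E\{\T\}\le\frac12-J(u)$.

Fix $h\in C_c^\infty(\Omega)$. The function
$u_n^t=W_n\circ\theta_{-t}-\psi$ belongs to $\A(\theta_tK_n)$, so
\[
J(u_n^t)-J(u_n)\ge\E[K_n]-\E\{\T\}\to0 .
\]
The difference $v=u_n^t-u_n$ is supported in $\supp h$, so
$\int v\,d\lambda_n=\D(W_n,v)$. By \eqref{eq4.4} and a change of variables,
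\begin{align*}
J(u_n^t)-J(u_n)&=\frac1{2\pi}\int_{\supp h}
\big(|\nabla(W_n\circ\theta_{-t})|^2-|\nabla W_n|^2\big)\,dA\\
&=-\frac t\pi\Re\int R_n\,\bar\partial h\,dA+O(t^2),
\end{align*}
uniformly in $n$. Using $\pm h$ and $\pm ih$, we obtain
$\int R_n\bar\partial h\,dA\to0$.

The Cauchy--Green formula gives
\[
\frac1\pi\int R_n\,\bar\partial h\,dA
=-\iint\frac{h(x)-h(y)}{x-y}\,d\lambda_n(x)\,d\lambda_n(y)
+2\int\Phi'h\,d\lambda_n ,
\]
where Fubini's theorem applies because the energy is finite. The same identity
holds for $\lambda$ and $R=(2\partial(u+\psi))^2$. The kernel is bounded and is
continuous off the diagonal, and $\lambda$ has no atoms. So we may pass to the
limit and get $\int R\,\bar\partial h\,dA=0$. By Weyl's lemma $R$ is
holomorphic.
\end{proof}

Applied to a constant sequence, Lemmas \ref{lem4.5} and \ref{lem4.4} show that
\emph{every nonpolar tame extremal compact of an invariant class has the
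$S$-property and satisfies} (P).

We treat the two cases together. Put $c_n=1$, $W_\infty=u+\psi$ in case (I), and
$c_n=w_n$, $W_\infty=-1$ in case (II). Then $W_\infty$ is locally Lipschitz, and
along a subsequence
\begin{equation}\label{eq4.5}
W_n/c_n\to W_\infty\quad\text{weakly in }W^{1,2}_{\rm loc}(\Omega),
\text{ in }L^2_{\rm loc}(\Omega)\text{ and a.e.}
\end{equation}
The functions $W_n^-/c_n\le(w_n-\psi)^+/c_n$ are locally uniformly bounded. Let
$N$ be the open set $\{z\in\Omega:W_\infty(z)<0\}$.

\subsection{Proof of Theorem \ref{thm2.1}}
\emph{The class is invariant.} This is Nagumo's argument for invariant sets of
differential equations. For $\Gamma\in\T$ let $\delta(t)$ be the distance from
$\theta_t\Gamma$ to $\T$, attained at $\Gamma_1$. By (ii), for small $s>0$
\[
\delta(t+s)\le\delta_H(\theta_s\theta_t\Gamma,\theta_s\Gamma_1)
+\delta_H(\theta_s\Gamma_1,\Gamma_1^s)\le e^{Cs}\delta(t)+O(s^2),
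\]
where $C$ depends only on $h$. So the upper right derivative of the continuous
function $\delta$ is at most $C\delta$. As $\delta(0)=0$, we get
$\delta\equiv0$.

By (iii), Lemma \ref{lem4.5} now applies to a maximizing sequence $K_n$.

\emph{Most circles in $N$ miss $K_n$.} Let the disc $D=\{|z-z_0|\le2r\}$ lie in
$N$, and put $v_n=W_n/c_n-W_\infty$. For almost every $s\in(r,2r)$ such that the
circle $|z-z_0|=s$ meets $K_n$, \eqref{eq1.2} gives
$\max_{|z-z_0|=s}v_n\ge\min_D|W_\infty|>0$. On the other hand, by
\eqref{eq4.5},
\[
\int_r^{2r}\max_{|z-z_0|=s}v_n^2\,ds
\le C\int_D\big(v_n^2+|v_n||\nabla v_n|\big)\,dA\to0 .
\]
So the measure of the set of such $s$ tends to zero.

\emph{Contraction.} Cover $N$ by discs $|z-z_i|<r_i$ whose closed doubles lie in
$N$, so that the set $P$ of centers has no limit point in $N$. Fix $m$. For
large $n$ there are discs $B_i=\{|z-z_i|<s_i\}$, $r_i<s_i<2r_i$, $i\le m$, whose
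boundaries miss $K_n\cup P$.

Suppose that $\Gamma\in\T$ lies in $K_n\cup P$ and meets $B_i$. Take
$\chi\in C_c^\infty(B_i)$ equal to $1$ on a concentric disc containing the
compact set $\Gamma\cap B_i$. Under the flow of $-\chi(z)(z-z_i)$ the set
$\Gamma$ converges to $(\Gamma\setminus B_i)\cup\{z_i\}$. This limit belongs to
$\T$ and again lies in $K_n\cup P$. Starting from $K_n$ and taking
$i=1,\dots,m$ in turn, we obtain $\Gamma_m\in\T$ with
$\Gamma_m\cap(B_1\cup\dots\cup B_m)\subset P$. Any limit point $S\in\T$ of the
sequence $\Gamma_m$ satisfies $S\cap N\subset P$.

In case (II) we have $N=\Omega$, so $S\subset E\cup P$ is polar, contrary to
(iii). So case (I) holds, and $u\in\A(S)$. Therefore
$\E[S]\ge\frac12-J(u)\ge\E\{\T\}$, and $\E\{\T\}$ is finite. The properties of
extremal compacts were established after Lemma \ref{lem4.5}. \qed

\subsection{Comparison of two cuts}
Let $Y$ be the set of all germs obtained from germs of $f$ by continuation in
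$\Omega$. The projection $\pr:Y\to\Omega$ is a covering with at most countably
many sheets; $Y$ may be disconnected.

The class $\T_f$ is invariant. Indeed, let $K\in\T_f$. On those components of
$\Omega\setminus K$ where the germs of $f_K$ lie in $Y$, continue them along the
paths $s\mapsto\theta_s(z)$, $0\le s\le t$. On the images of the other
components take the function $0$. This defines a holomorphic function outside
$\theta_tK$. It equals $f$ outside the union of $\supp h$ and a tame compact.

Let $K\in\T_f$ be nonpolar. By Lemma \ref{lem4.3}(b), a component of
$\Omega\setminus K$ on which $W_K$ takes a negative value lies in no tame
compact. On it, therefore, $f_K$ is uniquely determined and its germs lie in
$Y$. Define on $Y$
\[
p_K(y)=\begin{cases}W_K^-(\pr y)&\text{if $y$ is a germ of $f_K$},\\
0&\text{otherwise,}\end{cases}
\qquad\qquad \rho_K=W_K^-\circ\pr-\,p_K\ge0 .
\]
By Lemma \ref{lem4.3}(a), applied on each sheet over a disc, $p_K$ is
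subharmonic after correction on a polar set. Let $\nu_K$ be its Riesz measure on
$Y$. Summation over the sheets gives
\begin{equation}\label{eq4.6}
q(g)=\nu_K\big(Y\setminus\{\text{germs of }g\}\big).
\end{equation}

\begin{lemma}\label{lem4.6}
For nonpolar $K,L\in\T_f$,
\[
\D(u_K-u_L)\ge\frac1{2\pi}\int_\Omega\min_\pm|\nabla W_K\pm\nabla W_L|^2\,dA
+4\int_Y\rho_K\,d\nu_L .
\]
\end{lemma}

\begin{proof}
Let $B$ be the open set of points of $\Omega\setminus(K\cup L)$ at which
$W_K<0$, $W_L<0$, and the germs of $f_K$ and $f_L$ differ. Up to a null set,
$\{\rho_K>0,\ p_L>0\}$ is the set of germs of $f_L$ over $B$. There
$\rho_K=-W_K$ and $p_L=-W_L$. Recall that the gradient of a Sobolev function
vanishes a.e. on its zero set.

Let $\chi\in\HH$ be bounded, with compact support in $\Omega$. Take a partition
of unity subordinate to discs in $\Omega$, integrate by parts on each sheet, and
sum. The sheets contribute integrals over disjoint parts of $B$, so
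\[
2\pi\int_Y(\chi\circ\pr)^2\rho_K\,d\nu_L
=-\int_B\nabla(\chi^2W_K)\cdot\nabla W_L\,dA .
\]
With $v=W_K-W_L=u_K-u_L$ and $s=W_K+W_L$, this can be written as
\begin{equation}\label{eq4.7}
\int_B|\chi\nabla s+2W_K\nabla\chi|^2\,dA
+8\pi\int_Y(\chi\circ\pr)^2\rho_K\,d\nu_L
=\int_B|\chi\nabla v+2W_K\nabla\chi|^2\,dA .
\end{equation}

The set $B$ lies in a tame compact $F\supset K$. So $|W_K|\le b$ a.e. on $B$,
where $b=|u_F-u_K|+b_E\in\HH$. Take $\chi=(1-b/T)^+$ and let $T\to\infty$. Then
$\chi\uparrow1$ q.e., and on $B$
\[
|W_K\nabla\chi|\le(b/T)\,\mathbf 1_{\{b<T\}}|\nabla b|\to0
\quad\text{a.e. and in }L^2 .
\]
By Fatou's lemma, \eqref{eq4.7} gives
\[
\int_B|\nabla s|^2\,dA+8\pi\int_Y\rho_K\,d\nu_L\le\int_B|\nabla v|^2\,dA .
\]
It remains to add $\int_{\Omega\setminus B}|\nabla v|^2\,dA$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
(i) Let $S$ be nonpolar and extremal. We know that it has the $S$-property and
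satisfies (P). Suppose that $f_S$ extends to an open neighborhood $O$ of a point
of $\supp\lambda_S$. Then $S\setminus O\in\T_f$, and $\E[S\setminus O]>\E[S]$ by
the uniqueness of $\lambda_S$. This is impossible, so $S$ is an $S$-cut.

Conversely, let $S$ be an $S$-cut, and let $K\in\T_f$ be nonpolar. Near a
regular point we have $W_S=-|H|$, and the part of $S$ off the arc $\{H=0\}$ is
polar. So the germs of $f_S$ on the two sides lie on two sheets of $Y$, and by
the definition of an $S$-cut these sheets are distinct. On them $p_S$ equals
$H^+$ and $H^-$, so each carries a copy of $\lambda_S/2$ as its part of
$\nu_S$. Over q.e. point of the arc, $p_K$ vanishes on at least one of the two
sheets, and there $\rho_K=W_K^-$. Since $\lambda_S$-almost every point is
regular,
\[
4\int_Y\rho_K\,d\nu_S\ge2\int W_K^-\,d\lambda_S .
\]
By \eqref{eq4.3}, \eqref{eq4.4} and \eqref{eq1.2},
\[
\E[S]-\E[K]=\D(u_K-u_S)+2\int W_K\,d\lambda_S .
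\]
Lemma \ref{lem4.6} now gives \eqref{eq2.2}. The supremum $\E\{\T_f\}$ is
approached by nonpolar cuts, since small discs may be added to a polar cut.
Hence $S$ is extremal. If $K$ is another $S$-cut, \eqref{eq2.2} gives
$R_K=R_S$.

(ii) Let $W,W'$ be the total potentials of two $S$-cuts, and put
$v=W'-W\in\HH$. We first note that $|W|=|W'|$ implies $W=W'$. Otherwise $W'=-W$
on a component $G$ of $\{W\ne0\}$. Then $|W|\mathbf 1_G\le|v|$ is subharmonic
and nonconstant, contrary to Lemma \ref{lem4.2}.

Let $Z$ be the zero set of the common function $R$. Locally in the domain
$\Omega\setminus Z$ we have $|W|=|\xi-a|$ and $|W'|=|\xi-a'|$. The number
$c_0=|a-a'|$ does not depend on the choice of $\xi$, so it is a global constant.
If the two measures differ, then $c_0>0$. Exactly one choice of sign in
$H=\pm(\xi-a)$ then gives $|W'|=|H-c_0|$. So $H$ is a single-valued harmonic
function in $\Omega\setminus Z$. It extends to $\Omega$, because $|H|=|W|$ is
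locally bounded.

For any $S$-cut, Lemma \ref{lem4.4} gives $|W_S|=|H-c|$ with $c$ locally
constant in $\Omega\setminus Z$, hence constant. By the first paragraph $c$
determines $W_S$. If $\Omega\setminus\supp\lambda_S$ were connected, then
$W_S=\pm(H-c)$ would hold with one sign in all of $\Omega$, and $\lambda_S$
would vanish.

Finally, $v$ is continuous and nonconstant in $\Omega$. So $v=\pm(2H-c_0)$ on
some component $G$ of $\{H\ne0,c_0\}$, and $\nabla H\in L^2(G)$. By the coarea
formula,
\[
\int dt\int_{G\cap\{H=t\}}|\nabla b_E|\,|dz|
=\int_G|\nabla b_E||\nabla H|\,dA<\infty .
\]
So $b_E$ is bounded on some component of a regular level set of $H$. That
component is a closed curve in $\Omega$. By the maximum principle it surrounds a
finite point of $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.3}(i)}
If no germ of $f$ extends to a single-valued function in $\Omega$, then
$q(g)=\|W_0^-\|\ge1$ for all $g$. Here and below the index $0$ refers to $K_0$.

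Now assume that all charges exceed $1/2$, and apply Lemma \ref{lem4.5} to a
maximizing sequence of nonpolar cuts $K_n$. Along a subsequence, $p_{K_n}/c_n$
converges to a function $p$, weakly in $W^{1,2}_{\rm loc}(Y)$ and a.e. By
\eqref{eq4.5}, at almost every point $p$ equals $0$ or $W_\infty^-\circ\pr$.
On $\pr^{-1}(N)$ the ratio $p/(W_\infty^-\circ\pr)$ is thus a Sobolev function
with values $0$ and $1$. So it is constant on each component.

Let $Y^+$ be the union of the components on which the ratio is $1$. Each
$p_{K_n}$ is positive at no more than one point of almost every fiber. The same
then holds for $p$, so $\pr$ is injective on the open set $Y^+$. Hence $Y^+$ is
the set of germs of a holomorphic function defined on a union of components of
$N$.

\emph{Case \textup{(II)} is impossible.} Here $N=\Omega$, so $Y^+$ is empty or
is the set of germs of a function $g$ holomorphic in $\Omega$. By Lemma
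\ref{lem4.6},
\[
4\int_Y\rho_{K_n}\,d\nu_{K_0}\le\D(u_n-u_0)\le2w_n+O(\sqrt{w_n}).
\]
The functions $\rho_{K_n}/w_n$ converge to $\mathbf 1_{Y\setminus Y^+}$ weakly
in $W^{1,2}_{\rm loc}(Y)$. For $\chi\in C_c^\infty(Y)$ with $0\le\chi\le1$, the
functional $v\mapsto\int\chi v\,d\nu_{K_0}=-\D(\chi v,p_{K_0})$ is weakly
continuous. It follows that $\nu_{K_0}(Y\setminus Y^+)\le1/2$. By
\eqref{eq4.6} some charge is at most $1/2$, a contradiction.

\emph{In case \textup{(I)}, $S=\overline\C\setminus N$ is an extremal cut.} Let
$\hat u_n=u_{K_n\cup K_0}$. By Lemma \ref{lem4.1},
$J(\hat u_n)\le J(\max(u_n,u_0))\le C$. Also $\hat u_n-u_0\ge0$
$\lambda_0$-a.e. By \eqref{eq4.4} and \eqref{eq4.1}, $\hat u_n$ is bounded in
$\HH$. We may assume that $\hat u_n\to\hat u\in\HH$ a.e.

The components of $\Omega\setminus(K_n\cup K_0)$ on which
$f_{K_n}\not\equiv f$ lie in a tame compact. By Lemma \ref{lem4.3}(b), the germs
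of $f_{K_n}$ and $f$ therefore agree at almost every point where
$\hat u_n+\psi<0$. Passing to the limit, we find that
\begin{equation}\label{eq4.8}
\text{the germ of $f$ at $z$ lies in $Y^+$ for a.e. }
z\in N\cap\{\hat u+\psi<0\}.
\end{equation}

Each component $G$ of $N$ meets $\{\hat u+\psi<0\}$ in a set of positive area.
Otherwise the nonconstant subharmonic function $W_\infty^-\mathbf 1_G$ would
have the majorant $|\hat u-u|$, contrary to Lemma \ref{lem4.2}. So $Y^+$ defines
a holomorphic function $f_S$ on all of $N$.

Let $B$ be the union of the components of $N\setminus K_0$ on which
$f_S\not\equiv f$. By \eqref{eq4.8}, $\hat u+\psi\ge0$ a.e., hence q.e., on $B$.
The set $F=S\cup K_0\cup B$ is compact, and $\max(u,u_0,\hat u)\in\A(F)$. So $F$
is tame, and $f_S=f$ outside $F$. Thus $S\in\T_f$. Since $u\in\A(S)$, we have
$\E[S]\ge\frac12-J(u)\ge\E\{\T_f\}$, and the last number is finite. So $S$ is
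nonpolar and extremal. By Theorem \ref{thm2.4} it is an $S$-cut. \qed

\subsection{Proof of Theorem \ref{thm2.3}(ii) and (iii)}\label{sec4.7}
Fix $g$ with $q=q(g)<\infty$. Let $p$ be the subharmonic function in
\eqref{eq2.1} for $K=K_0$. For $T>0$ the set
\[
F_T=E\cup K_0\cup\{z\in\Omega\setminus K_0:W_0(z)\ge-T\}
\]
is compact. It is tame, since $u_0+T\in\A(F_T)$.

\begin{proof}[Proof of \textup{(ii)}]
Let $m=\min(p,T)$ and $\chi=(1-b_E/M)^+$. Integration of $\chi^2(T-m)$ against
$\mu_p$ gives
\[
\frac1{2\pi}\int|\chi\nabla m-(T-m)\nabla\chi|^2\,dA\le qT+T^2\D(\chi).
\]
As $M\to\infty$ we have $\D(\chi)\to0$, and $\chi m$ stays bounded in $\HH$.
Hence $m\in\HH$ and $\D(m)\le qT$.

The sets $O_1=\{z\in\Omega\setminus K_0:p>T\}$ and $O_2=\{z\in\Omega:p<T\}$ are
open and disjoint. Let $K$ be the complement of their union. Then
$K\subset F_T$, and the function equal to $f$ in $O_1$ and to $g$ in $O_2$
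coincides with $f$ outside $F_T$. So $K\in\T_f$.

Quasi-everywhere on $K$ we have $m=T$ and $W_0=-T$, so $u_0+2m-T\in\A(K)$. Also
$m=0$ q.e. on $K_0$. By \eqref{eq4.4},
\[
\E[K]\ge\E[K_0]-4\D(m)+2T\ge\E[K_0]+(2-4q)T .
\]
If $q<1/2$, this tends to $+\infty$ with $T$. By Theorem \ref{thm2.4}(i) there
is no $S$-cut.
\end{proof}

\begin{lemma}\label{lem4.7}
Let $E$ be finite and $q(g)<\infty$. Then there are a set $I\subset E$, numbers
$\alpha_a>0$, and functions $f_a\not\equiv g$ holomorphic in disjoint punctured
discs $D_a$ about the points $a\in I$, such that
\begin{enumerate}
\item[(a)] $\sum_{a\in I}\alpha_a=q(g)$, and $\psi-\alpha_a\log d(\cdot,a)$ is
smooth at each $a\in I$;
\item[(b)] outside a tame compact, $f=f_a$ in $D_a$ and $f=g$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\mu_p$. The function $p+U^\mu$ is nonnegative, and its Laplacian in
$\Omega$ is $2\pi q\sigma$. By B\^ocher's theorem,
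\[
p+U^\mu=\sum_{a\in E}\alpha_a\log\frac1{d(\cdot,a)}+C,\qquad
\alpha_a\ge0,\quad\sum_{a\in E}\alpha_a=q .
\]
Let $I=\{a:\alpha_a>0\}$, and choose small discs $D_a$, $a\in I$. Outside these
discs $p$ is bounded, so for large $T$ we have $f=g$ there outside $F_T$.

Let $a\in I$, and let $t$ be the coordinate $z-a$ or $1/z$. The means of $U^\mu$
and of $|u_0|$ over $|t|=r$ are $o(\log(1/r))$, since $\mu$ and $\lambda_0$ have
no atom at $a$. Moreover $\int_{r<|t|<2r}|\nabla U^\mu|\,dA=O(r)$. So there are
circles $C_j=\{|t|=r_j\}$, $r_j\to0$, on which $U^\mu$ has bounded oscillation
and which miss the polar set $K_0\cap\{p>0\}$. On them
$p=(\alpha_a+o(1))\log(1/r_j)$ uniformly.

Thus for large $j$ the circle $C_j$ misses $K_0$, $f\not\equiv g$ near it, and
$\psi=-p-u_0$ on it. So the mean of $|\psi-\alpha_a\log|t||$ over $C_j$ is
$o(\log(1/r_j))$. Near $a$, the function $\psi$ is the sum of a smooth function
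and a function harmonic in the punctured disc. The Fourier expansion of the
latter now gives (a).

Let $G$ be a component of $D_a\setminus K_0$. If $a\notin\overline G$, then
$W_0^-\le\max_{\partial D_a\setminus\{a\}}W_0^-$ on $G$, by Lemma
\ref{lem4.3}(a) and the maximum principle. All such components lie in one
$F_T$. If $a\in\overline G$, then $G$ meets, and hence contains, $C_j$ for all
large $j$. So there is at most one such component, and there is one because
$W_0^-$ is unbounded on the circles. As $f$ is single-valued along $C_j$, its
restriction to this component extends to a holomorphic function $f_a$ in $D_a$.
This proves (b).
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Since $\sum\alpha_a=1/2$, the function
\[
H=\psi-2\sum_{a\in I}\alpha_a\log d(\cdot,a)
\]
is harmonic in $\Omega$. At $a\in I$ it equals $-\alpha_a\log d(\cdot,a)$ plus a
smooth function. For large $c$ the set $\{H=c\}$ therefore contains a small
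analytic Jordan curve in $D_a$ around each $a\in I$, and $\nabla H\neq0$ on
these curves. Let $S$ be their union. By Lemma \ref{lem4.7}(b), $S\in\T_f$, with
$f_S=f_a$ inside the curves and $f_S=g$ outside.

Put $W=c-H$ inside the curves and $W=H-c$ outside. Then $W=-|H-c|$ near $S$,
$W$ is harmonic in $\Omega\setminus S$, and $W-\psi$ is smooth on
$\overline\C\setminus S$. So $\Delta(W-\psi)=2\pi(\sigma-\lambda)$ on the
sphere, where $\lambda$ is a positive measure on $S$, necessarily of mass $1$.
By \eqref{eq4.2} with $u=W-\psi$, we get $\lambda=\lambda_S$ and $W=W_S$. Since
$f_a\not\equiv g$, the compact $S$ is an $S$-cut.
\end{proof}

The last assertion of Theorem \ref{thm2.3} follows from (i)--(iii) and Theorem
\ref{thm2.4}(i).

\end{document}
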